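\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hht{\mathcal{T}}

\begin{document}

\title{\bf\Large A short proof for intersecting families\\ with covering number three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf\subset\binom{[n]}{k}$, $n\geq 2k$, be a family in which any two members meet and every pair of points is avoided by some member. Frankl determined the largest possible size of $\hf$ for large $n$ in 1980. Frankl and Wang extended his bound to all $n\geq 2k$, first for $k\geq 7$ and then for $k=4,5,6$. We give one short proof for all $k\geq 4$ and $n\geq 2k$. The main step shows that in a suitably chosen extremal family any two members meet inside $[2k]$. The traces on $[2k]$ are then counted size by size, and $n$ plays no further role.
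\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and $\binom{X}{k}$ for the collection of $k$-subsets of $X$. A family is {\it intersecting} if no two of its members are disjoint. The subject starts with the following result.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{ekr}]
For $n\geq 2k$, an intersecting family $\hf\subset\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

A set meeting all members of $\hf$ is a {\it cover} of $\hf$. The smallest size of a cover is the {\it covering number} $\tau(\hf)$. The bound above is attained by a family with covering number one, and it can be improved once such families are excluded.

\begin{thm}[Hilton--Milner \cite{HM67}]\label{thm-hm}
For $n>2k\geq 4$, an intersecting family $\hf\subset\binom{[n]}{k}$ with $\tau(\hf)\geq 2$ has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

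Let $m(n,k,r)$ be the largest size of an intersecting family $\hf\subset\binom{[n]}{k}$ with $\tau(\hf)\geq r$. The study of the extreme case $r=k$ goes back to Erd\H{o}s and Lov\'asz \cite{EL}. For $k=3$ the answer is classical (see Lov\'asz \cite{L}):
\begin{align}\label{eq-base}
m(n,3,3)=10\qquad (n\geq 6).
\end{align}
For $r=3$ and general $k$, the relevant construction is due to Frankl \cite{F80}.

\begin{example}
For $n\geq 2k\geq 6$ put
\[
\hb=\big\{[2,k+1],\ \{2\}\cup[k+2,2k],\ \{3\}\cup[k+2,2k]\big\}.
\]
The family $\hg(n,k)$ consists of $\hb$ and all $k$-subsets of $[n]$ that contain $1$ and cover $\hb$.
\end{example}

This family is intersecting, and its covering number is three. Indeed, a pair containing $1$ misses a member of $\hb$. Any other pair misses one of the triples $\{1,2,3\}$ and $\{1,u,v\}$, $2\leq u\leq k+1<v\leq 2k$, and this triple extends to a member of $\hg(n,k)$ avoiding the pair. By inclusion--exclusion,
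\[
|\hg(n,k)|=\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}+\binom{n-k-2}{k-3}+3.
\]
In particular $|\hg(n,3)|=10$.

Frankl \cite{F80} showed that $\hg(n,k)$ is optimal for $n>n_0(k)$. The condition on $n$ was removed by Frankl and Wang \cite{FW25} for $k\geq 7$ and, independently, by Kupavskii \cite{K24} for $k\geq 100$. The cases $k=4,5,6$ are the main theorem of Frankl and Wang \cite{FW26}, whose proof builds on \cite{FW25}. Recently Zhang \cite[Theorem 6.3]{Z26} gave another proof for all $k\geq 4$, on the way to determining the second largest size of a maximal family. He uses a sequence of local replacements, supported by the Kruskal--Katona theorem, a theorem of M\"ors and several inequalities for cross-intersecting families.

Our purpose is to give a short proof of the whole result.

\begin{thm}\label{thm-main}
If $k\geq 4$ and $n\geq 2k$, then $m(n,k,3)=|\hg(n,k)|$.
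\end{thm}

Apart from the basic properties of shifting, we use only \eqref{eq-base} and the Hilton--Milner inequality for two cross-intersecting families. No distinction between small and large $n$ is needed.

The plan is that of the proof of Theorem \ref{thm-hm} by Frankl and F\"uredi \cite{FF86}: make the traces on a $2k$-set intersecting, and bound the traces of each size by induction on $k$. The obstacle here is that shifting may lower the covering number. As in the method of shifting ad extremis of \cite{FW25}, we make only those shifts that keep it at least three. The new point is Proposition \ref{prop-key}, which says that these shifts already suffice to carry out the plan, whatever the structure of the $3$-element covers.

\section{Preliminaries}

For $1\leq u<v\leq n$, the {\it shift} $S_{uv}$ of \cite{ekr} acts on a family $\hf$ as follows. A member $F$ with $v\in F$ and $u\notin F$ is replaced by $(F\setminus\{v\})\cup\{u\}$, unless the latter set is in $\hf$ already. All other members are kept. Shifting preserves the size of a family and the intersecting property (see \cite{F87}). If it changes $\hf$, then it lowers the {\it weight} $\sum_{F\in\hf}\sum_{x\in F}x$.

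Two families are {\it cross-intersecting} if each member of one meets each member of the other.

\begin{thm}[Hilton--Milner \cite{HM67}, see also \cite{FT92}]\label{thm-cross}
If $|X|\geq 2r$ and $\hh,\hh'\subset\binom{X}{r}$ are non-empty and cross-intersecting, then
\[
|\hh|+|\hh'|\leq\binom{|X|}{r}-\binom{|X|-r}{r}+1.
\]
\end{thm}

Next we count $\hg(n,k)$ by traces on $[2k]$. Fix $k\geq 4$, and let $\ha_i$ be the family of $i$-subsets of $[2k]$ that contain $1$ and cover $\hb$. The members of $\hb$ have no common point, so $\ha_i=\emptyset$ for $i\leq 2$. Their complements in $[2,2k]$ are $(k-1)$-sets. Two of these share $k-2$ points, and the third is disjoint from both. Hence for $3\leq i\leq k$,
\begin{align}\label{eq-ai}
a_i:=|\ha_i|=\binom{2k-1}{i-1}-2\binom{k-1}{i-1}-\binom{k-2}{i-2}.
\end{align}
Since $a_k+|\hb|=\binom{2k-1}{k-1}$, we get
\begin{align}\label{eq-layers}
|\hg(n,k)|=\binom{2k-1}{k-1}+\sum_{i=3}^{k-1}a_i\binom{n-2k}{k-i}.
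\end{align}

\section{Some inequalities}

In this section $3\leq i<k$. The first inequality will let us apply the induction hypothesis.

\begin{lem}\label{lem-compare}
$|\hg(2k,i)|\leq a_i$.
\end{lem}

\begin{proof}
Label $\hg(2k,i)$ so that its three members avoiding $1$ are
\[
[2,i+1],\qquad \{2\}\cup[k+2,k+i],\qquad \{3\}\cup[k+2,k+i].
\]
These are subsets of the respective members of $\hb$, so all other members of $\hg(2k,i)$ lie in $\ha_i$. Moreover, $\ha_i$ contains the sets $\{1,2k\}\cup E$ with $E\in\binom{[3,k+1]}{i-2}$. They miss $\{2\}\cup[k+2,k+i]$, so they are not in $\hg(2k,i)$, and there are $\binom{k-1}{i-2}\geq 3$ of them.
\end{proof}

The second inequality deals with covering number at most two. Its first case is a shadow estimate of the kind studied by M\"ors \cite{M85}; a related count appears in \cite{K24}.

\begin{prop}\label{prop-layer}
Let $\hh\subset\binom{[2k]}{i}$ be intersecting with $\tau(\hh)\leq 2$. Suppose that
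\begin{equation}\label{eq-free}
\mbox{every pair in $[2k]$ lies in a $k$-subset of $[2k]$ containing no member of $\hh$.}
\end{equation}
Then $|\hh|\leq a_i$.
\end{prop}

\begin{proof}
Put $s=k-1$ and $r=i-1$. Then $2\leq r<s$ and $a_i=\binom{2s+1}{r}-2\binom{s}{r}-\binom{s-1}{r-1}$.

\medskip
\noindent{\bf Case 1.} All members of $\hh$ contain a point $x$.
\medskip

Applying \eqref{eq-free} to the pairs containing $x$, we find $s$-sets $D_1,\ldots,D_t$ with union $[2k]\setminus\{x\}$ such that $E\cup\{x\}\notin\hh$ for every $r$-subset $E$ of any $D_j$. Let $d_j$ be the number of points of $D_j$ outside $D_1\cup\dots\cup D_{j-1}$. Thus $0\leq d_j\leq s$ and $\sum d_j=2s+1$. The number of $r$-subsets of $D_j$ containing one of these new points is $\varphi(d_j)$, where
\[
\varphi(d)=\binom{s}{r}-\binom{s-d}{r}.
\]
No $r$-set is counted for two values of $j$, so $|\hh|\leq\binom{2s+1}{r}-\sum\varphi(d_j)$.

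The increments $\varphi(d)-\varphi(d-1)=\binom{s-d}{r-1}$ are non-increasing. So if two of the $d_j$ lie strictly between $0$ and $s$, moving a unit from the smaller to the larger does not increase $\sum\varphi(d_j)$. This process ends with the non-zero values $s,s,1$. Therefore
\[
\sum\varphi(d_j)\geq 2\varphi(s)+\varphi(1)=2\binom{s}{r}+\binom{s-1}{r-1},
\]
and $|\hh|\leq a_i$.

\medskip
\noindent{\bf Case 2.} $\tau(\hh)=2$.
\medskip

Let $\{x,y\}$ be a cover. By \eqref{eq-free}, at most $\binom{2s}{r-1}-\binom{s-1}{r-1}$ members contain both $x$ and $y$. Set
\[
\hh_x=\{H\setminus\{x\}\colon H\in\hh,\ y\notin H\},\qquad
\hh_y=\{H\setminus\{y\}\colon H\in\hh,\ x\notin H\}.
\]
These are non-empty cross-intersecting families of $r$-sets on $2s$ points. It is enough to show that
\begin{align}\label{eq-sum}
|\hh_x|+|\hh_y|\leq\binom{2s}{r}-2\binom{s}{r}.
\end{align}
This follows from Theorem \ref{thm-cross} whenever $\binom{2s-r}{r}>2\binom{s}{r}$. With $d=s-r\geq 1$ we have
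\[
\binom{2s-r}{r}\Big/\binom{s}{r}=\prod_{j=1}^{r}\frac{2d+j}{d+j}\geq\frac{(2d+1)(2d+2)}{(d+1)(d+2)}=\frac{4d+2}{d+2}\geq 2,
\]
with equality throughout only for $r=2$, $d=1$.

In this one case $k=4$, and $\hh_x,\hh_y$ are graphs. By \eqref{eq-free} each pair lies in at most four members of $\hh$, so both graphs have maximum degree at most $4$. Suppose that \eqref{eq-sum} fails, that is, $|\hh_x|+|\hh_y|\geq 10$, and say $|\hh_x|\geq 5$. Only four edges can meet two given disjoint edges, so $\hh_y$ is a star or a triangle. Hence $|\hh_y|\leq 4$ and $|\hh_x|\geq 6$. At most five edges of $\hh_x$ can meet two given adjacent edges, so $\hh_y$ is a single edge. But then $|\hh_x|\leq 8$, a contradiction.
\end{proof}

\section{The minimal covers of an extremal family}

Let $k\geq 4$ and $n\geq 2k$. Among the intersecting families $\hf\subset\binom{[n]}{k}$ with $\tau(\hf)\geq 3$ and $|\hf|=m(n,k,3)$, fix one of minimum weight. In this section all covers are covers of $\hf$, and {\it minimal} means minimal under inclusion.

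\begin{prop}\label{prop-key}
Every minimal cover of size at most $k$ is contained in $[2k]$.
\end{prop}

Let $\hht$ be the family of $3$-element covers, and let $W$ be its union. As noted in \cite{FW25,FW26}, $\hht$ is intersecting. Indeed, two disjoint covers of size $3$ would extend to two disjoint covers of size $k$, and both would belong to $\hf$ by maximality.

Call two points {\it linked} if some member of $\hht$ contains both. Only linked pairs can obstruct a shift. This observation is used in \cite{FW25} and stated in \cite[Section 3]{Z26}, and we need it in the following form.

\begin{claim}\label{claim-ex}
Suppose that $u<v$ are not linked. If $C$ is a cover with $v\in C$ and $u\notin C$, then $(C\setminus\{v\})\cup\{u\}$ is a cover.
\end{claim}

\begin{proof}
Suppose that a pair $P$ covers $S_{uv}(\hf)$. If $u\notin P$, then $P$ covers $\hf$, contrary to $\tau(\hf)\geq 3$. If $u\in P$, then $P\cup\{v\}$ covers $\hf$, so $u$ and $v$ are linked. Hence $\tau(S_{uv}(\hf))\geq 3$, and $S_{uv}(\hf)=\hf$ by the minimality of the weight.

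Now if $F\in\hf$ missed $(C\setminus\{v\})\cup\{u\}$, then $F\cap C=\{v\}$ and $u\notin F$. So $(F\setminus\{v\})\cup\{u\}$ would be a member of $\hf$ missing $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $C$ be a minimal cover with $|C|\leq k$, and let $v=\max C$. We must show $v\leq 2k$.

First suppose $v\notin W$, so that no point is linked to $v$. By the minimality of $C$, there is $F\in\hf$ with $F\cap C=\{v\}$. For each $u<v$ outside $C$, the set $(C\setminus\{v\})\cup\{u\}$ is a cover by Claim \ref{claim-ex}, so $u\in F$. Thus $[v]\subset F\cup C$ and $v<2k$.

Now suppose $v\in T\in\hht$. Each $u<v$ is either linked to $v$ or, by Claim \ref{claim-ex}, lies in the cover $(T\setminus\{v\})\cup\{u\}$. Thus $[v]\subset W$, and it remains to prove $|W|\leq 2k$. The two cases below follow the division made in \cite{FW25,FW26}.

\medskip
\noindent{\bf Case 1.} All members of $\hht$ contain a point $x$.
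\medskip

Let $z=\max(W\setminus\{x\})$ and take $\{x,y,z\}\in\hht$. Since $\tau(\hf)\geq 3$, there are $F,F'\in\hf$ with
\[
F\cap\{x,z\}=\emptyset,\qquad F'\cap\{x,y\}=\emptyset.
\]
Then $y\in F$ and $z\in F'$. Let $u\in W\setminus\{x,y,z\}$. If $u$ is linked to $z$, then $\{x,u,z\}$ is a cover, so $u\in F$. Otherwise $\{x,y,u\}$ is a cover by Claim \ref{claim-ex}, so $u\in F'$. Hence $W\subset\{x\}\cup F\cup F'$. As $F$ meets $F'$, this gives $|W|\leq 2k$.

\medskip
\noindent{\bf Case 2.} The members of $\hht$ have no common point.
\medskip

Choose $T_1,T_2\in\hht$ with $|T_1\cap T_2|$ as small as possible. For each point of $T_1\cap T_2$, choose a member of $\hht$ avoiding it. Let $Z$ be the union of all the chosen triples. Each additional triple has at least two points in $T_1\cup T_2$. So $|Z|\leq 5+1$ if $|T_1\cap T_2|=1$, and $|Z|\leq 4+2$ if $|T_1\cap T_2|=2$.

The chosen triples have no common point, and every member of $\hf\cup\hht$ meets all of them. Therefore every member of $\hf\cup\hht$ has at least two points in $Z$. In particular, no two points outside $Z$ are linked.

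If $W\subset Z$, we are done. Otherwise let $z=\max(W\setminus Z)$ and take $\{x,y,z\}\in\hht$, so that $x,y\in Z$. Choose $F\in\hf$ missing $\{x,y\}$. By Claim \ref{claim-ex}, $\{x,y,u\}$ is a cover for every $u\in W\setminus Z$. Hence $W\setminus Z\subset F\setminus Z$, and
\[
|W|\leq 6+(k-2)\leq 2k. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

The family $\hg(n,k)$ gives the lower bound. We prove the upper bound by induction on $k$, starting from the case $k=3$, which is \eqref{eq-base}. Let $k\geq 4$, and let $\hf$ be as in Section 4.

Each $F\in\hf$ is a cover of $\hf$, so it contains a minimal cover. By Proposition \ref{prop-key}, the trace $F\cap[2k]$ is therefore a cover of $\hf$. Consequently any two traces intersect, and each has at least three points. Let
\[
\hh_i=\{F\cap[2k]\colon F\in\hf,\ |F\cap[2k]|=i\},\qquad 3\leq i\leq k.
\]
Since $\hh_k$ contains no two complementary sets, $|\hh_k|\leq\frac12\binom{2k}{k}=\binom{2k-1}{k-1}$.

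Let $3\leq i<k$. For any pair $P\subset[2k]$ there is $F\in\hf$ missing $P$. The set $[2k]\setminus F$ contains $P$, has at least $k$ points, and contains no trace. Thus $\hh_i$ satisfies \eqref{eq-free}. If $\tau(\hh_i)\leq 2$, then $|\hh_i|\leq a_i$ by Proposition \ref{prop-layer}. If $\tau(\hh_i)\geq 3$, then the induction hypothesis and Lemma \ref{lem-compare} give $|\hh_i|\leq|\hg(2k,i)|\leq a_i$.

A set in $\hh_i$ is the trace of at most $\binom{n-2k}{k-i}$ members of $\hf$. By \eqref{eq-layers},
\[
|\hf|\leq\sum_{i=3}^{k}|\hh_i|\binom{n-2k}{k-i}
\leq\binom{2k-1}{k-1}+\sum_{i=3}^{k-1}a_i\binom{n-2k}{k-i}=|\hg(n,k)|.
\]
This completes the proof. \qed

\section{Concluding remarks}

For the three values of $k$ treated in \cite{FW26}, formula \eqref{eq-layers} gives
\begin{align*}
m(n,4,3)&=35+13(n-8),\\
m(n,5,3)&=126+73(n-10)+21\binom{n-10}{2},\\
m(n,6,3)&=462+316(n-12)+139\binom{n-12}{2}+31\binom{n-12}{3}.
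\end{align*}

The exact value \eqref{eq-base} is a convenience only. The induction uses it just to obtain $|\hh_3|\leq a_3=k^2-k+1$, so the bound $m(n,3,3)\leq 13$ would do. For $k=3$ every member of $\hf$ is a minimal cover, and the argument of Section 4 shows that $\hf\subset\binom{[7]}{3}$. Theorem \ref{thm-hm} then gives $|\hf|\leq 13$. Thus Theorem \ref{thm-main} can be derived from shifting and the two inequalities of \cite{HM67} alone.

We have not discussed the cases of equality. For the uniqueness of $\hg(n,k)$ when $n>2k$, we refer to \cite{K24,FW26,Z26}.

\end{document}
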